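\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conv}{Conv}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
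\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hQ}{\widehat{Q}}

\title{Lipschitz saturation of arbitrary singularities in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A criterion of Bernard, Ch\'avez-Mart\'inez and Giles Flores decides which monomials are Lipschitz on a toric singularity. We extend it to all bounded meromorphic functions on all reduced complex analytic germs, by means of Puiseux expansions along finitely many divisors. We also prove that Campillo's presaturation always yields the Lipschitz saturation, provided that it is computed along these divisors. The same expansions give the optimal H\"older exponent of a function. As an application, we determine the semigroup of the Lipschitz saturation of every affine spherical variety.
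\end{abstract}

\section*{Introduction}

Pham and Teissier \cite{PT} attached to a reduced analytic algebra $A=\Ocal_{X,0}$ the ring $A^s$ of meromorphic germs which are Lipschitz for the outer metric. It lies between $A$ and the normalization $\overline A$, and for hypersurfaces it agrees with Zariski's saturation \cite{Zar}. For curves, $A^s$ has two classical descriptions. It can be read from Puiseux expansions \cite{PT,Zar}. It is also obtained from $A$ by repeatedly adjoining certain fractions, a process which Campillo \cite{Cam} called presaturation.

In higher dimension, explicit descriptions have been found for toric singularities. Duarte and Giles Flores \cite{DG} showed that their saturation is toric when the normalization is smooth. Bernard, Ch\'avez-Mart\'inez and Giles Flores then characterized the Lipschitz monomials by Newton polyhedra and lattices \cite[Theorem 3.7]{BCG}. They also found a surface whose presaturation is strictly smaller than $A^s$ \cite[Example 3.10]{BCG}. More recently, Bernard and Rangachev \cite{BR} introduced H\"older saturations and computed them for curves.

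Our purpose is to remove the toric hypothesis. The main result, Theorem \ref{main}, extends both descriptions known for curves to every reduced germ. Along finitely many divisors on a blow-up of $X$, we expand functions as series $f=\sum f_c$ of homogeneous terms. We prove that $f\in\overline A$ is Lipschitz if and only if each $f_c$ is a rational expression in the terms of order at most $c$ of the coordinates. For a monomial on a toric singularity, this is the lattice condition of \cite{BCG}. We also prove that $f$ is Lipschitz if and only if it belongs to the presaturation of $A$ in the semilocal ring of these divisors. When $X$ is equidimensional, the divisors come from the blow-up of an explicit ideal of $A$. Corollary \ref{holder} describes all H\"older saturations in the same way. Examples show that the divisors cannot be tested one at a time and that characteristic zero is needed.

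Section \ref{sec1} contains Campillo's criterion and the construction of the expansions. The filtration by graded fields which governs them is modelled on the structure theory of one-dimensional saturated rings of Zariski \cite{Zar} and Lipman \cite{Lip}. In Section \ref{sec2} we produce pairs of arcs detecting the functions which are not Lipschitz. This follows the strategy of \cite[Section 2]{BCG}, with embeddings of fields in place of elements of the torus. Section \ref{sec3} proves the converse and identifies the divisors. It ends with a formula for the saturated semigroup of an affine spherical variety (Theorem \ref{spherical}). For horospherical varieties and reductive monoids, this formula becomes a condition on Newton polyhedra.

\section{Campillo's criterion along divisors}\label{sec1}

Let $A$ be the local ring of a reduced complex analytic germ $(X,0)$ of positive dimension. Up to and including Corollary \ref{inPre}, we also allow $A$ to be the coordinate ring of an irreducible complex affine variety $X$. Let $Q$ be the total ring of fractions of $A$. Put $\Ocal=\overline A\otimes_\C\overline A$, the tensor product being the analytic one in the case of a germ. Let $\iota_1,\iota_2:\overline A\to\Ocal$ be the two natural maps, let $\Delta=\iota_1-\iota_2$, and let $I_\Delta$ be the ideal generated by $\Delta(A)$. The ring $\Ocal/I_\Delta=\overline A\otimes_A\overline A$ is finite over $A$.

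A \emph{regular} element is a nonzerodivisor. A \emph{divisorial valuation} is, up to a positive factor, the order of vanishing along a prime divisor on the normalized blow-up of an ideal containing a regular element. The components of the exceptional divisor give the \emph{Rees valuations} of the ideal. They determine the integral closures of all its powers \cite[Chapter 10]{SH}. We write $\Ocal_\nu$ and $\kappa(\nu)$ for the ring and the residue field of a valuation $\nu$. For a rational number $\alpha\in(0,1]$, put
\[
A^\alpha=\big\{f\in\overline A\mid w(\Delta f)\geq\alpha\, w(I_\Delta)\text{ for every Rees valuation $w$ of }I_\Delta\big\}.
\]
Equivalently, $(\Delta f)^m\in\overline{I_\Delta^{m\alpha}}$ for a positive integer $m$ with $m\alpha\in\N$. These are the locally $\alpha$-H\"older functions (see \cite[Theorem 7.2]{LT} and \cite{BR}), and $A^s=A^1$.

\begin{definition}
A subring $C$ of a ring $B$ is \emph{presaturated} if $pu\in C$ whenever $p\in C$ is regular in $B$ and $u\in B$ is a Laurent monomial in elements of $C$ which divide $p$ in $B$. For $A\subset B$, the \emph{presaturation} $\Pre(A,B)$ is the smallest presaturated subring of $B$ containing $A$.
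\end{definition}

The following result is due to Campillo \cite[Proposition 1.1]{Cam}; see also \cite[Proposition 1.1]{BCG}. We include a proof because we will reuse its estimate.

\begin{prop}[Campillo's criterion]\label{campillo}
Let $A\subset B\subset Q$. Let $\iota_1,\iota_2$ be morphisms from $Q$ to a field with a valuation $w$, both sending $B$ into $\Ocal_w$. If $w(\iota_1f-\iota_2f)\geq D$ for all $f\in A$, then the same holds for all $f\in\Pre(A,B)$.
\end{prop}

\begin{proof}
The elements of $B$ satisfying the inequality form a ring $C$, and we check that it is presaturated. Let $h=pu$ be as in the definition. Then $h$ is a Laurent monomial in elements $a_l\in C$ which divide $h$. If $w(\iota_1h)$ and $w(\iota_2h)$ are both at least $D$, then $h\in C$. Otherwise, we may assume that $c=w(\iota_1h)<D$. Each quotient $\iota_2a_l/\iota_1a_l$ belongs to the multiplicative group $\{y\mid w(y-1)\geq D-c\}$. Hence so does $\iota_2h/\iota_1h$, and $h\in C$.
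\end{proof}

\begin{notation}
Let $S$ be a finite set of pairwise nonproportional divisorial valuations of $A$, with at least one on each irreducible component of $X$. Put
\[
B_S=\{f\in Q\mid \nu(f)\geq0\text{ for all }\nu\in S\},\qquad C=\Pre(A,B_S).
\]
The ring $B_S$ contains $\overline A$. It is the semilocal ring of finitely many divisors on one blow-up, so it is a localization of a finitely generated $A$-algebra. Let $\hQ$ be the product of the completed fields of the valuations $\nu\in S$, and let $\hB$ be the product of their valuation rings. By weak approximation, $Q$ is dense in $\hQ$ and $B_S$ is dense in $\hB$. Let $\hC$ be the closure of $C$ in $\hB$. For $T\subset S$, let $1_T$ be the corresponding idempotent, and put $\hQ_T=1_T\hQ$ and $\hB_T=1_T\hB$.
\end{notation}

\begin{lemma}\label{open}
The ring $\hC$ is open and presaturated in $\hB$, and $\hC\cap B_S=C$.
\end{lemma}

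\begin{proof}
Write $B_S$ as a localization of $A[u_1,\dots,u_r]$, and let $p\in A$ be a regular common denominator of the $u_i$. The vector space $R=\{u\in B_S\mid pu\in C\}$ contains $A$ and the $u_i$. If $u,u'\in R$ are units of $B_S$, then $pu$ and $pu'$ divide $p$. Therefore
\[
uu'=(pu)(pu')p^{-2}\in R\qquad\text{and}\qquad u^{-1}=p\,(pu)^{-1}\in R.
\]
Every element of $B_S$ becomes a unit after adding a suitable constant. So $R$ is a ring, and then $R=B_S$. Thus $pB_S\subset C$, which shows that $\hC=C+p\hB$ is open and that $\hC\cap B_S=C$. A regular element of $\hC$ is a limit of elements of $C$ with the same values, so $\hC$ is presaturated.
\end{proof}

In order to separate the valuations, we need Campillo's operation on a subset of $S$.

\begin{lemma}\label{Rp}
Let $T\subset S$, and let $p\in\hC\cap\hB_T$ be regular in $\hB_T$. Put $R(p)=\{u\in\hB_T\mid pu\in\hC\}$. Let $H(p)\subset\hQ_T^\times$ be the group generated by the elements $1_Ta$, where $a\in\hC$ and $\nu(a)\leq\nu(p)$ for all $\nu\in T$. Then:
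\begin{enumerate}
\item[(i)] $H(p)\cap\hB_T\subset R(p)$.
\item[(ii)] $R(p)$ is an open, hence closed, subring of $\hB_T$. If $u\in R(p)$ is a unit of $\hB_T$, then $u^{-1}\in R(p)$.
\item[(iii)] If $u\in R(p)$ and $T'=\{\nu\in T\mid\nu(u)=0\}$, then $1_{T'}\in R(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u=\prod(1_Ta_l)^{n_l}\in\hB_T$, with the $a_l$ as in the definition of $H(p)$. Since $\hC$ is open, we can modify the $a_l$ outside $T$ to make them regular. Choose a regular element $z$ of the Jacobson radical of $\hB_{S\setminus T}$ with $z\hB\subset\hC$, and put $p_m=p+z^m$. For large $m$, the elements $p_1$ and $a_l$ divide $p_m$, and $u'=p_mp_1^{-1}\prod a_l^{n_l}$ lies in $\hB$. Hence $p_mu'\in\hC$. Since $p_mu'-pu\in z\hB$, we get $pu\in\hC$.

(ii) The set $R(p)$ is open because $\hC$ is. The rest follows from (i), exactly as in the proof of Lemma \ref{open}.

(iii) Choose $z\in R(p)$ with $0<\nu(z)<\infty$ for all $\nu\in T$. After perturbing $u$ and replacing it by a power, we may assume that $u$ is regular in $\hB_T$ and that $\nu(u)>\nu(z)$ on $T\setminus T'$. Then $p(u^{2m}+z^m)$ divides $pu^m$ in $\hB_T$. Applying (i) to $pu^m$, we obtain $u^{2m}/(u^{2m}+z^m)\in R(p)$. This sequence converges to $1_{T'}$.
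\end{proof}

For a prime $\p$ of $A$, let $S_\p$ be the set of $\nu\in S$ with center $\p$. Applying (iii) with $p=1$ to the elements of $A$ gives $1_{S_\p}\in\hC$. Hence
\begin{equation}\label{split}
\hC=\prod_\p 1_{S_\p}\hC.
\end{equation}
By (ii), the factor $1_{S_\p}\hC$ contains the image of $A_\p$. Being closed, it contains the image of the completion $\widehat{A_\p}$.

\subsection{Puiseux expansions and characteristic rings}

Fix a prime $\p$ such that $\Sigma=S_\p$ is nonempty. We rescale the valuations of $\Sigma$ so that they take integer values and $\nu(\p)=e$ is independent of $\nu$. For $f\in\hQ_\Sigma$, put $\ord f=\min_{\nu\in\Sigma}\nu(f)$. The associated graded ring is
\[
\Gcal=\bigoplus_{b\in\Z}\{\ord\geq b\}/\{\ord>b\}=\prod_{\nu\in\Sigma}\Gcal_\nu,\qquad\Gcal_\nu\simeq\kappa(\nu)[t_\nu^{\pm1}].
\]
Let $P_0\subset A$ be a subring which maps isomorphically onto a Noether normalization of $A/\p$. It is a ring of convergent series, or of polynomials in the affine case. By Hensel's lemma, $\widehat{A_\p}$ has a coefficient field $k$ containing $P_0$. Let $x_1,\dots,x_n$ generate $\p$, so that $k[x_1,\dots,x_n]$ is dense in $\widehat{A_\p}$. We identify $k$ and the $x_j$ with their images in $\hB_\Sigma$.

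For a homogeneous $h\in\Gcal$, let $h^*$ be obtained by inverting the nonzero components of $h$. Then $hh^*$ is the idempotent of the support of $h$. A \emph{$*$-subring} is a graded $k$-subalgebra $F\subset\Gcal$ stable under $h\mapsto h^*$. Its primitive idempotents are the $1_T$ for the parts $T$ of a partition of $\Sigma$, which we call the \emph{blocks} of $F$. Each $1_TF$ is a graded field, that is, its nonzero homogeneous elements are invertible. We write $F(h_1,\dots,h_r)$ for the $*$-subring generated by $F$ and homogeneous elements $h_i$.

A \emph{lifting} of $F$ is a morphism of $k$-algebras $s:F\to\hQ_\Sigma$ such that, for $h$ homogeneous of degree $b$, the element $s(h)$ has order at least $b$ and class $h$. In particular $s(1_T)=1_T$ for every block $T$.

\begin{lemma}\label{extend}
Let $s$ be a lifting of $F$. Let $r\in\hQ_\Sigma$ have order at least $c$, and let $h$ be its class in degree $c$. Then $r$ determines an extension of $s$ to a lifting of $F(h)$.
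\end{lemma}

\begin{proof}
We work on a block $T$ of $F$ and give a variable $Z$ the degree $c$. Partition $T$ according to the kernel of the map $(1_TF)[Z]\to\Gcal_\nu$ which sends $Z$ to the component of $h$. Two distinct kernels are separated by the support of $\psi(h)$ for some homogeneous polynomial $\psi$. So the parts $T'$ of this partition are the blocks of $F(h)$ contained in $T$. We define $s$ on each of them.

If the kernel is zero on $T'$, put $s(1_{T'}h)=1_{T'}r$. Nonzero homogeneous polynomials in $h$ are then sent to units of $\hQ_{T'}$, so $s$ extends to their quotients.

Otherwise, the kernel is generated by a monic irreducible homogeneous polynomial $\psi$, of degree $m$ in $Z$. Let $\psi_s$ be obtained by applying $s$ to its coefficients. In characteristic zero $\psi'(h)$ is invertible on $T'$. Hence, for all $\nu\in T'$,
\[
\nu(\psi_s(r))>mc\qquad\text{and}\qquad\nu(\psi_s'(r))=(m-1)c.
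\]
Newton's iteration $y\mapsto y-\psi_s(y)/\psi_s'(y)$, started at $1_{T'}r$, preserves the class of $y$ and at least doubles $\nu(\psi_s(y))-mc$. It converges to a root of $\psi_s$, which we take as $s(1_{T'}h)$.
\end{proof}

\begin{definition}\label{defK}
Put $K_0=k$ and $r_{j,1}=x_j$. Suppose that a $*$-subring $K_{c-1}$, a lifting $s$ of it, and remainders $r_{1,c},\dots,r_{n,c}$ of order at least $c$ have been constructed. Let $x_{j,c}$ be the class of $r_{j,c}$ in degree $c$, and put
\[
K_c=K_{c-1}(x_{1,c},\dots,x_{n,c}).
\]
Extend $s$ to $K_c$ by applying Lemma \ref{extend} successively to $r_{1,c},\dots,r_{n,c}$, and put $r_{j,c+1}=r_{j,c}-s(x_{j,c})$. We call the $K_c$ the \emph{characteristic rings} of $A$ along $\Sigma$.
\end{definition}

By construction,
\begin{equation}\label{coords}
x_j=\sum_{b\geq e}s(x_{j,b})\qquad\text{and}\qquad K_c=k(x_{j,b}\mid 1\leq j\leq n,\ b\leq c).
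\end{equation}

\begin{lemma}\label{terminates}
We have $K_c=\Gcal$ for large $c$. Consequently, every $f\in\hB_\Sigma$ has a unique expansion $f=\sum_{b\geq0}s(f_b)$ with $f_b\in\Gcal$ homogeneous of degree $b$.
\end{lemma}

\begin{proof}
Let $K_\infty=\bigcup K_c$. The series $\sum_{b\geq b_0}s(h_b)$, with $b_0\in\Z$ and $h_b\in K_\infty$ of degree $b$, form a closed subring of $\hQ_\Sigma$. This subring is a product of fields, one for each block of $K_\infty$. It contains $k$ and the $x_j$, hence the images of $A$ and of $Q$. By weak approximation it equals $\hQ_\Sigma$, so $K_\infty=\Gcal$. The fields $\kappa(\nu)$ are finitely generated over $k$, so the sequence $(K_c)$ is stationary.
\end{proof}

We call $\sum s(f_b)$ the \emph{Puiseux expansion} of $f$ along $\Sigma$. Our results hold for every choice of $P_0$ and of the $x_j$.

\begin{ex}
Let $X$ be a branch, and let $x_1$ have minimal order. We obtain the usual Puiseux parametrization, with $x_1=t^e$. For $c\geq e$ we have $K_c=\C[t^{\pm e_c}]$, where $e_c$ is the greatest common divisor of the exponents at most $c$ occurring in it.

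Now let $X$ be toric, with $x_j=x^{\gamma_j}$. Let $\Sigma$ consist of the monomial valuation given by a linear form $\lambda$ which is positive on the $\gamma_j$. Then the expansion of a monomial $x^q$ has a single term. This term belongs to $K_c$ if and only if $q\in\sum_{\lambda(\gamma_j)\leq c}\Z\gamma_j$.
\end{ex}

\section{A criterion for the functions which are not Lipschitz}\label{sec2}

We keep the preceding notation. A term of $f$ which lies outside $K_c$ will be detected by two arcs on which the coordinates agree up to order $c$. Their coefficients are supplied by the next lemma.

\begin{lemma}\label{separate}
Let $F$ be a $*$-subring and let $h\in\Gcal\setminus F$ be homogeneous. There are a field $\Omega$ and ring morphisms $\theta,\theta':\Gcal\to\Omega$ which agree on $F$ and satisfy $\theta(h)\neq\theta'(h)$.
\end{lemma}

\begin{proof}
Let $L\subset L'$ be the total rings of fractions of $F$ and $\Gcal$. Suppose that $ah\in F$ for a regular $a\in F$. On each block $T$, a nonzero homogeneous component $a'$ of $1_Ta$ satisfies $a'h\in F$, so $1_Th\in F$. This contradicts $h\notin F$. Thus $h\notin L$.

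Both $L$ and $L'$ are finite products of fields of characteristic zero. So $L'\otimes_LL'$ is reduced, and $h\otimes1-1\otimes h$ is a nonzero element of it. Take for $\Omega$ the residue field at a prime which does not contain this element.
\end{proof}

\begin{prop}\label{necessary}
If $f\in A^\alpha$, then $f_b\in K_{\lfloor b/\alpha\rfloor}$ for every $b\geq0$.
\end{prop}

\begin{proof}
Suppose that $f_b\notin K_c$, where $c=\lfloor b/\alpha\rfloor$. Apply Lemma \ref{separate} to $K_c$ and $f_b$, and define morphisms $\varphi,\varphi':\hB_\Sigma\to\Omega[[t]]$ by
\[
\varphi(g)=\sum_i\theta(g_i)t^i,\qquad\varphi'(g)=\sum_i\theta'(g_i)t^i.
\]
They agree on $k$, and by \eqref{coords} they agree on the $x_j$ modulo $t^{c+1}$. So they agree on $A$ modulo $t^{c+1}$.

There is a morphism $\phi:\Ocal\to\Omega[[t]]$ with $\phi\iota_1=\varphi$ and $\phi\iota_2=\varphi'$ on $\overline A$. This is clear in the affine case. In the analytic case, the ring $A_m=\overline A/\p^m\overline A$ is finite over $P_0$, so $A_m\otimes_{P_0}A_m$ is a quotient of $\Ocal$. The maps $\varphi$ and $\varphi'$ agree on $P_0$ and send $\p$ into $(t)$. They therefore define compatible maps $A_m\otimes_{P_0}A_m\to\Omega[t]/(t^m)$, and $\phi$ is their limit.

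We have $\phi(I_\Delta)\subset(t^{c+1})$. Since integral dependence is preserved by $\phi$, we get $\ord_t\phi(\Delta f)\geq\alpha(c+1)>b$. But the coefficient of $t^b$ in $\phi(\Delta f)$ is $\theta(f_b)-\theta'(f_b)\neq0$, a contradiction.
\end{proof}

\section{Description of the Lipschitz saturation of an arbitrary singularity}\label{sec3}

The main step towards the converse is to show that Campillo's operation produces all the terms allowed by Proposition \ref{necessary} for $\alpha=1$. For $T\subset\Sigma$, let $H(T,c)\subset\hQ_T^\times$ be the group generated by the elements $1_Ta$, where $a\in\hC$ and $\nu(a)\leq c$ for all $\nu\in T$.

\begin{prop}\label{key}
For every $c\geq0$ and every block $T$ of $K_c$, we have:
\begin{enumerate}
\item[(a)] $s(h)\in\hC$ for every homogeneous $h\in1_TK_c$ of degree at least $c$;
\item[(b)] $s(h)\in H(T,c)$ for every nonzero homogeneous $h\in1_TK_c$;
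\item[(c)] $1_Tr_{j,c+1}\in\hC$ for every $j$.
\end{enumerate}
\end{prop}

\begin{proof}
For $c<e$ we have $K_c=k$ and $r_{j,c+1}=x_j$. The statements then hold because $\hC$ contains the image of $\widehat{A_\p}$ in $\hB_\Sigma$. Let $c\geq e$, and assume them for $c-1$. Fix a block $T$ of $K_{c-1}$ and put $F=1_TK_{c-1}$. We prove the statements for the blocks of $K_c$ contained in $T$.

For each $\nu\in\Sigma$, some $x_j$ has value $e$. So if $c>e$, then $F$ contains a nonzero element $g$ of degree $e$. Let $M$ be the $k$-span of the $1_Tr_{j,c}$ and of the $s(h)$, for $h\in F$ homogeneous of degree at least $c$. By induction $M\subset\hC$. For each $\nu\in T$, some element of $M$ has finite value: take one of the $x_j$ if $c=e$, and a power of $s(g)$ if $c>e$. As $k$ is infinite, there is a $p\in M$ whose value is minimal on $M$ for all $\nu\in T$ simultaneously. Thus $M\subset pR(p)$. Put
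\[
T_0=\{\nu\in T\mid\nu(p)>c\},\qquad T_1=\{\nu\in T\mid\nu(p)=c\}.
\]

Suppose first that $T_0$ is nonempty. Then $c>e$, and $F$ is zero in degree $c$. So $T_0$ is the set of $\nu\in T$ at which all the $x_{j,c}$ vanish. It is therefore a block of $K_c$, with $1_{T_0}K_c=1_{T_0}F$. By (b) for $c-1$, the element $p^es(g)^{-c}$ belongs to $H(p)\cap\hB_T$. It has value zero exactly on $T_1$. Lemma \ref{Rp} now gives $1_{T_0},1_{T_1}\in R(p)$. Hence $1_{T_0}M$ and $1_{T_1}M$ are contained in $\hC$. This proves (a) and (c) for $T_0$, and (b) follows by restriction from $T$.

It remains to treat $T_1$, which we may assume nonempty. In all cases $p_1=1_{T_1}p$ belongs to $\hC$, and $1_{T_1}M\subset p_1R(p_1)$. Put $R=R(p_1)$ and $H=H(p_1)=H(T_1,c)$. For $b\in\Z$, define
\[
W_b=Rv\qquad\text{if there is a $v\in H$ with $\nu(v)=b$ for all $\nu\in T_1$,}
\]
and $W_b=0$ otherwise. By Lemma \ref{Rp}(i), this does not depend on $v$. The $W_b$ are closed additive groups, and
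\[
W_0=R,\qquad W_bW_{b'}\subset W_{b+b'},\qquad W_b\subset W_c=p_1R\subset\hC\quad\text{for }b\geq c.
\]
Let $y=uv\in W_b$ with $u\in R$, and put $T'=\{\nu\in T_1\mid\nu(y)=b\}$. By Lemma \ref{Rp}(iii), we have $1_{T'}\in W_0$. By Lemma \ref{Rp}(ii), applied to the unit $1_{T'}u+1_{T_1\setminus T'}$, the inverse of $1_{T'}y$ in $\hQ_{T'}$ lies in $W_{-b}$.

By (b) for $c-1$, we have $1_{T_1}s(h)\in W_b$ for all $h\in F$ of degree $b$. Moreover $1_{T_1}r_{j,c}\in W_c$. The construction in Lemma \ref{extend} uses only homogeneous polynomial expressions, the idempotents and inverses just considered, and limits. It follows that
\[
s(h)\in W_b\qquad\text{for every $h\in1_{T_1}K_c$ of degree $b$.}
\]
This gives (a) and (c) for every block $T'\subset T_1$ of $K_c$. If $h\in1_{T'}K_c$ is homogeneous and nonzero, then $s(h)=uv$, where $v\in H$ and $u\in R$ has value zero on $T'$. On $T'$, the element $u$ is the quotient of $p_1u$ by $p_1$. Both belong to $\hC$ and have value $c$ there, which proves (b).
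\end{proof}

\begin{cor}\label{inPre}
Let $f\in\overline A$. If $f_c\in K_c$ for all $c$ along every nonempty $S_\p$, then $f\in\Pre(A,B_S)$. In particular, $A^s\subset\Pre(A,B_S)$ for every $S$.
\end{cor}

\begin{proof}
By Proposition \ref{key}(a) and \eqref{split}, we have $f\in\hC$. So $f\in C$ by Lemma \ref{open}. The last assertion follows from Proposition \ref{necessary}.
\end{proof}

We now look for a set $S$ which detects all the functions that are not Lipschitz. Until Section \ref{secsph}, we take $A=\Ocal_{X,0}$. Let $S_0$ be the set of nontrivial valuations $w\circ\iota_1$, up to proportionality, where $w$ runs through the Rees valuations of $I_\Delta$. By symmetry, $\iota_2$ gives the same set. The next lemma uses a classical argument of Zariski (compare \cite[Lemma 2.45]{KM}).

\begin{lemma}\label{divisorial}
The valuations of the finite set $S_0$ are divisorial.
\end{lemma}

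\begin{proof}
We work with small representatives. Let $E$ be the divisor defining $w$, on a component $W$ of the normalized blow-up of $I_\Delta$. The map $E\to X$ is proper, because $\Ocal/I_\Delta$ is finite over $A$. Let $Y$ be a projective resolution of the component of $X$ onto which $W$ is sent by the first projection. The meromorphic map $g:W\dashrightarrow Y$ is generically a submersion, and it is holomorphic at a general point of $E$. Let $m(Y)\in\N$ be the order along $E$ of the maximal minors of its Jacobian matrix. Choose $Y$ with $m(Y)$ minimal.

By properness, the closure $Z$ of $g(E)$ is an irreducible analytic set. It is the center of $w\circ\iota_1$ on $Y$, so $Z\neq Y$ if this valuation is nontrivial. Suppose that $Z$ has codimension at least two, and let $Y'$ be a projective resolution of the blow-up of $Z$. The Jacobian determinant of $Y'\to Y$ vanishes on the preimage of $Z$. The chain rule gives $m(Y')<m(Y)$, a contradiction. Hence $Z$ is a divisor, and $w\circ\iota_1$ is a multiple of $\ord_Z$.
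\end{proof}

In the equidimensional case, these divisors can be found on a blow-up of $X$ which is defined without reference to $X\times X$.

\begin{definition}
Let $(X,0)\subset(\C^N,0)$ have pure dimension $d$, and let $\pi:\C^N\to\C^d$ be a linear map which is finite on $X$. Put $P=\C\{\pi_1,\dots,\pi_d\}$. For a linear form $\ell$ on $\C^N$, let $\chi_\ell\in P[Z]$ be the characteristic polynomial of multiplication by $\ell$ on $Q$, over the fraction field of $P$. The \emph{ideal of differents} $\dd_\pi\subset A$ is generated by all the elements $\chi'_\ell(\ell)$.
\end{definition}

A general $\ell$ separates the points of a general fiber of $\pi$, so $\dd_\pi$ contains a regular element. The idea of cutting the exceptional divisor of $I_\Delta$ by the kernel of a general projection, used in the next proof, comes from \cite[Section 3]{PT}.

\begin{prop}\label{different}
For $\pi$ in a nonempty Zariski open set, every $\nu\in S_0$ is a Rees valuation of $\dd_\pi$.
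\end{prop}

\begin{proof}
Let $\nu=w\circ\iota_1$ have center $\p$. Let $\mathcal W\to\Spec\Ocal$ be the normalized blow-up of $I_\Delta$, and let $E\subset\mathcal W$ be the divisor of $w$. If $y=(y_1,\dots,y_N)$ are the coordinates, the generators $\Delta y_i$ of $I_\Delta$ define a map $\rho:\mathcal W\to\PP^{N-1}$. The induced map
\begin{equation}\label{finite}
E\longrightarrow\Spec A\times\PP^{N-1}
\end{equation}
is finite. By Lemma \ref{divisorial} and the dimension formula, the transcendence degrees of $\kappa(w)$ and $\kappa(\nu)$ over $\kappa(\p)$ are $2d-1-\dim A/\p$ and $d-1-\dim A/\p$. So $\kappa(w)$ has transcendence degree $d$ over $\kappa(\nu)$.

Let $\nu$ be given by a prime divisor $Z$ on a normalized blow-up $Y$ of $\Spec A$, and fix $a\in\p$ with $\nu(a)<\infty$. Choose an integral affine open set $U\subset\mathcal W$ meeting $E$. After shrinking it, the first projection lifts to a morphism $U\to Y$, the ideal of $E\cap U$ is generated by one element $t$, and both $I_\Delta$ and $(\iota_1a)$ are generated on $U$ by powers of $t$.

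The generic fiber $\Phi$ of $E\cap U\to Z$ is an integral scheme of finite type and dimension $d$ over $\kappa(\nu)$. By \eqref{finite}, the map $\Phi\to\PP^{N-1}_{\kappa(\nu)}$ is quasi-finite. A general linear subspace of codimension $d$ therefore has a finite nonempty preimage in $\Phi$. A nonzero polynomial over $\kappa(\nu)$ is nonzero on a nonempty Zariski open set of complex points. So this applies to $\PP(\ker\pi)$ for a general complex $\pi$. Let $q$ be a point of the preimage.

Put $\eta_i=\Delta(\pi_i)/t^{w(I_\Delta)}$, where $w(t)=1$. The elements $t,\eta_1,\dots,\eta_d$ form a system of parameters of $\Ocal_{U,q}$. Let $R$ be a one-dimensional domain which is a quotient of $\Ocal_{U,q}/(\eta_1,\dots,\eta_d)$. Then $t\neq0$ in $R$. So $I_\Delta R\neq0$, and the local morphism $\Ocal_\nu\to R$ does not kill $a$ and is thus injective. Since the $\Delta\pi_i$ vanish in $R$, the maps $\iota_1$ and $\iota_2$ induce the same embedding of $P$ in $R$.

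Let $\Omega$ be an algebraic closure of the fraction field of $R$. Let $\varepsilon_1,\dots,\varepsilon_m$ be the morphisms of $P$-algebras $A\to\Omega$, where $\varepsilon_1\neq\varepsilon_2$ are induced by $\iota_1$ and $\iota_2$. Then
\begin{equation}\label{product}
\varepsilon_1\big(\chi'_\ell(\ell)\big)=\prod_{i=2}^m\ell(\varepsilon_1y-\varepsilon_iy).
\end{equation}
Here $\chi'_\ell(\ell)$ is a homogeneous polynomial in $\ell$ whose coefficients generate $\dd_\pi$. Choose a valuation ring of $\Omega$ dominating $R$. All the factors in \eqref{product} have their coefficients in this ring, and those of the first factor lie in its maximal ideal. Hence $\nu(\dd_\pi)>0$.

Let $\kappa'\subset\kappa(\nu)$ be the residue field of the center of $\nu$ on the blow-up of $\dd_\pi$. Divide each factor in \eqref{product} by a coefficient of minimal value and reduce modulo the maximal ideal. The product of the reductions is proportional to a nonzero polynomial over $\kappa'$. Its first factor is the linear form corresponding to the point $\rho(q)$. So this point is defined over an algebraic extension of $\kappa'$. By \eqref{finite}, the field $\kappa(q)$ is then algebraic over $\kappa'$, and so is its subfield $\kappa(\nu)$. By the dimension formula, the center of $\nu$ on the blow-up of $\dd_\pi$ has codimension one. Thus $\nu$ is a Rees valuation of $\dd_\pi$.
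\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{main}
Let $(X,0)$ be a reduced complex analytic germ and let $A=\Ocal_{X,0}$. Let $S$ be a finite set of divisorial valuations containing $S_0$, with at least one on each component of $X$. If $X$ is equidimensional and singular, one can take the Rees valuations of $\dd_\pi$ for a general $\pi$. For $f\in\overline A$, the following conditions are equivalent:
\begin{enumerate}
\item The function $f$ belongs to the Lipschitz saturation $A^s$.
\item Along every nonempty $S_\p$, the Puiseux expansion of $f$ satisfies
\[
f_c\in K_c=k(x_{j,b}\mid 1\leq j\leq n,\ b\leq c)\qquad\text{for all }c\geq0.
\]
\item The function $f$ belongs to the presaturation $\Pre(A,B_S)$.
\end{enumerate}
In particular, $A^s=\overline A\cap\Pre(A,B_S)$.
\end{theorem}

\begin{proof}
Such a set $S$ exists by Lemma \ref{divisorial}. If $X$ is equidimensional and singular, then $\pi$ has degree at least two, so $\dd_\pi$ is a proper ideal. It then has a Rees valuation on each component, and Proposition \ref{different} justifies the stated choice.

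The implication $1\Rightarrow2$ is Proposition \ref{necessary}, and $2\Rightarrow3$ is Corollary \ref{inPre}. For $3\Rightarrow1$, let $w$ be a Rees valuation of $I_\Delta$. The maps $\iota_1$ and $\iota_2$ extend to morphisms from $Q$ to the field of $w$. Each $w\circ\iota_i$ is either trivial or proportional to an element of $S$, so $\iota_i(B_S)\subset\Ocal_w$. Proposition \ref{campillo} gives $w(\Delta f)\geq w(I_\Delta)$.
\end{proof}

\begin{rmk}
By Lemma \ref{terminates}, condition 2 involves only finitely many terms of $f$. For a curve we have $B_S=\overline A$, and we recover the two classical descriptions. For a hypersurface $\dd_\pi$ is principal, so $S$ consists of divisors of the normalization. This agrees with the theorem of Pham and Teissier that the Lipschitz condition on a hypersurface can be tested in codimension one \cite[Section 2]{PT}.
\end{rmk}

The same expansions determine all the H\"older saturations. For curves, these were computed in \cite{BR}.

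\begin{cor}\label{holder}
Let $S$ be as in Theorem \ref{main}, and let $\alpha\in(0,1]$ be rational. A function $f\in\overline A$ is $\alpha$-H\"older if and only if $f_b\in K_{\lfloor b/\alpha\rfloor}$ for all $b\geq 0$, along every nonempty $S_\p$.
\end{cor}

\begin{proof}
Necessity is Proposition \ref{necessary}. For the converse, let $w$ be a Rees valuation of $I_\Delta$ and put $D=w(I_\Delta)$. Since $D>0$, the valuations $w\circ\iota_1$ and $w\circ\iota_2$ have the same center $\p$. If they are trivial, choose a regular $a\in A$ with $af\in A$. The identity $\iota_1(a)\Delta f=\Delta(af)-\iota_2(f)\Delta a$ gives $w(\Delta f)\geq D$.

Otherwise write $w\circ\iota_i=m_i\nu_i$ with $\nu_i\in S_\p$, and assume that $0<m_1\leq m_2$. Extend the $\iota_i$ to $\hQ$ by continuity, with values in the completed field of $w$. By Proposition \ref{campillo}, we have $w(\Delta g)\geq D$ for all $g\in\hC$. It suffices to prove that $w(\Delta s(h))\geq\alpha D$ for $h\in K_c$ homogeneous of degree $b\geq\alpha c$. If $c<e$, then $s(h)\in k\subset\hC$. If $D\leq m_1c$, then $w(\Delta s(h))\geq m_1b\geq\alpha D$. So assume that $c\geq e$ and $D>m_1c$. The inequalities $w(\Delta x_j)\geq D>m_1e$ force $m_1=m_2$.

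We claim that $\nu_1$ and $\nu_2$ lie in the same block $T$ of $K_c$. If not, let $c'\leq c$ be the first index at which they are separated. One of them lies in a block $T'$ of $K_{c'}$ on which some $x_{j,c'}$ is nonzero. Then $g=s(1_{T'}x_{j,c'})$ belongs to $\hC$ by Proposition \ref{key}(a). But $w(\Delta g)=m_1c'<D$, which proves the claim.

If $1_Th=0$, then $\Delta s(h)=0$. Otherwise, Proposition \ref{key}(b) and the estimate in the proof of Proposition \ref{campillo} give $w(\iota_2s(h)/\iota_1s(h)-1)\geq D-m_1c$. Hence
\[
w(\Delta s(h))\geq m_1b+(D-m_1c)\geq\alpha D.\qedhere
\]
\end{proof}

\begin{ex}
Let $A=\C\{u,v^3,v^4,v^5,u^3v,u^3v^2\}$. By \cite[Example 3.10]{BCG}, the function $u^2v^2$ is Lipschitz but is not produced by Campillo's operation in $\overline A=\C\{u,v\}$. The identities
\[
u^2v^2=u^3v\cdot\frac{u^3v}{u^4}=uv^3\cdot\frac{uv^3}{v^4}
\]
show that it is produced in each of the two charts of the blow-up of the origin.
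\end{ex}

For an irreducible germ, the proof of Theorem \ref{main} shows that it is enough to test the valuations two at a time. In the toric case one valuation at a time suffices, but this fails in general.

\begin{ex}[\textbf{One valuation at a time is not enough}]
Let $A=\C\{u+v\}+(uv,u^4,v^4)\,\C\{u,v\}$. This is an isolated surface singularity with normalization $\C\{u,v\}$, and $u^3+v^3\in A$. Let $\nu$ be any divisorial valuation. If $\nu(u)\geq\nu(v)$, then
\[
u^3=u^2v\cdot\frac{u^2v}{uv^2}\in\Pre(A,\Ocal_\nu).
\]
Otherwise $v^3\in\Pre(A,\Ocal_\nu)$ by symmetry, and again $u^3\in\Pre(A,\Ocal_\nu)$. However, $u^3$ is not Lipschitz. The images in $X$ of the points $(t,0)$ and $(0,t)$ are at distance $O(|t|^4)$, while the values of $u^3$ at these points differ by $t^3$.
\end{ex}

\begin{ex}[\textbf{The equality fails in positive characteristic}]
Let $k$ be a field of characteristic $2$. Put $x=t^4+t^7$ and $A=k[[x]]+t^{11}k[[t]]$. This ring is presaturated in $k[[t]]$. Indeed, let $h=pu$ be as in the definition, of order $m<11$. Up to a factor in $1+t^{11-m}k[[t]]$, each element of $A$ dividing $h$ lies in $k[[x]]$. The same then holds for $h$, so $h\in A$.

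The element $t^{10}$ is not in $A$, but $\Delta t^{10}$ is integral over $I_\Delta\subset k[[t,t']]$. To see this, let $w$ be a discrete valuation centered at the maximal ideal. We may assume that $w(t)=1\leq w(t')$, and we write $w(t-t')=1+\epsilon$. Then $w(\Delta t^{10})=2w(\Delta t^5)\geq10+2\epsilon$. This is at least $w(\Delta x)=4+4\epsilon$ if $\epsilon<1$, and at least $w(\Delta t^{11})=11+\epsilon$ if $\epsilon\geq1$.
\end{ex}

\subsection{The semigroup $\Gamma^s$ of a spherical variety}\label{secsph}

We end with a class of varieties whose saturation is still described by a semigroup. Let $G$ be a connected reductive group and let $X$ be an irreducible affine spherical $G$-variety, not necessarily normal. This means that $A=\C[X]=\bigoplus_{\gamma\in\Gamma}V_\gamma$, where the $V_\gamma$ are pairwise nonisomorphic simple modules, indexed by their highest weights.

We use the following standard facts, for which we refer to \cite{Tim}. The semigroup $\Gamma$ is finitely generated. If $\Lambda=\Z\Gamma$, then $\overline A=\bigoplus_{\mu\in\overline\Gamma}V_\mu$ with $\overline\Gamma=\Lambda\cap\R_{\geq0}\Gamma$. Each $\chi\in\Lambda$ is the weight of an eigenfunction $\xi_\chi\in Q$ of the Borel subgroup, unique up to a scalar. Let $\mathcal V$ be the set of $G$-invariant valuations $\lambda:Q^\times\to\Z$ which are nonnegative on $A$. A nontrivial $\lambda\in\mathcal V$ is divisorial, and it is determined by the linear form $\lambda(\chi)=\lambda(\xi_\chi)$ on $\Lambda$. The value of an element of $\overline A$ is the minimum of $\lambda(\mu)$ over the $V_\mu$ in which it has a nonzero component.

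The ring $A^s$ is $G$-stable, so $A^s=\bigoplus_{\mu\in\Gamma^s}V_\mu$ for a semigroup $\Gamma^s\subset\overline\Gamma$.

\begin{definition}
For $\lambda\in\mathcal V$, let $(L_c(\lambda))_{c\in\N}$ be the smallest increasing sequence of subgroups $L_c$ of $\Lambda$ such that:
\begin{enumerate}
\item[(i)] $\gamma\in L_{\lambda(\gamma)}$ for every $\gamma\in\Gamma$;
\item[(ii)] if $\gamma,\gamma'\in\Gamma\cap L_c$ and $V_{\gamma''}\subset V_\gamma V_{\gamma'}$, then $\gamma''\in L_{c+\delta}$, where $\delta=\lambda(\gamma''-\gamma-\gamma')\geq0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{spherical}
A weight $\mu\in\overline\Gamma$ belongs to $\Gamma^s$ if and only if $\mu\in L_{\lambda(\mu)}(\lambda)$ for every $\lambda\in\mathcal V$.
\end{theorem}

\begin{proof}
Assume the condition. Let $w$ be a Rees valuation of $I_\Delta$, with integer values, and put $D=w(I_\Delta)$. We must show that $w(\Delta\xi_\mu)\geq D$. As $G$ is connected, $w$ is invariant under the diagonal action. So $w\circ\iota_1$ and $w\circ\iota_2$ belong to $\mathcal V$, and $w\circ\Delta$ is constant on each $V_\gamma\setminus\{0\}$. If both valuations are at least $D$ on $\xi_\mu$, we are done. So we may assume that $\lambda=w\circ\iota_1$ satisfies $\lambda(\mu)<D$. Put $L'_c=\Lambda$ for $c\geq D$, and
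\[
L'_c=\{\chi\in\Lambda\mid w(\iota_2\xi_\chi/\iota_1\xi_\chi-1)\geq D-c\}\qquad\text{for }c<D.
\]
These subgroups satisfy (i). If $c<D$ and $\gamma,\gamma'\in\Gamma\cap L'_c$, then $w\circ\Delta\geq\lambda(\gamma+\gamma')+D-c$ on $V_\gamma V_{\gamma'}$, which gives (ii). Hence $\mu\in L_{\lambda(\mu)}(\lambda)\subset L'_{\lambda(\mu)}$, that is, $w(\Delta\xi_\mu)\geq D$.

Conversely, let $\mu\in\Gamma^s$ and $\lambda\in\mathcal V$, and write $L_c=L_c(\lambda)$. If $\lambda$ is trivial, then $L_0=\Lambda$. Otherwise, we construct a presaturated subring of $\Ocal_\lambda$ containing $A$. Let $U_c^b$ be the sum of the $V_\gamma\subset A$ such that $\lambda(\gamma)\geq b$ and $\gamma\in L_{c+\lambda(\gamma)-b}$. By (ii), we have $U_c^bU_c^{b'}\subset U_c^{b+b'}$. Moreover, an element of $U_c^b$ of value $b+j$ lies in $U_{c+j}^{b+j}$. Say that a nonzero $a\in A$ has \emph{level at most $c$} if $a\in U_c^{\lambda(a)}$. The quotients of such elements form a group $H_c\subset Q^\times$. By reducing to a common denominator, we obtain
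\begin{equation}\label{sum}
h,h'\in H_c,\quad\lambda(h)=\lambda(h')=b,\quad\lambda(h+h')=b+j<\infty\quad\Longrightarrow\quad h+h'\in H_{c+j}.
\end{equation}

Let $\mathcal E$ consist of $0$ and of the nonzero $h\in\Ocal_\lambda$ with $h\in H_{\lambda(h)}$. This set is stable under products, and it contains every $V_\gamma\subset A$ by (i). So the closure $C'$ in $\Ocal_\lambda$ of the additive group generated by $\mathcal E$ is a ring containing $A$. By \eqref{sum}, every finite sum of elements of $\mathcal E$ can be rewritten as a sum of elements of $\mathcal E$ with distinct values.

To see that $C'$ is presaturated, take $pu$ as in the definition, and put $c=\lambda(p)$ and $b=\lambda(pu)\geq c$. By continuity, we may assume that $p$ and the elements occurring in $u$ are such finite sums. Each of them has the form $h(1+\sum_{j\geq1}\eta_j)$, where $h\in H_c$ and $\eta_j$ is either zero or an element of $H_{c+j}$ of value $j$. Expanding by geometric series, we write $pu$ as a convergent sum of terms, each lying in $H_{c+j}$ and having value $b+j$ for some $j\geq0$. These terms belong to $\mathcal E$, so $pu\in C'$.

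Corollary \ref{inPre}, with $S=\{\lambda\}$, now gives $\xi_\mu\in C'$. Put $c=\lambda(\mu)$. Then $\lambda(\xi_\mu-a/a')>c$ for some $a,a'$ of level at most $c$. We pass to the graded domain $\operatorname{gr}_\lambda\overline A$, which is isomorphic to $\overline A$ as a $G$-module. The initial forms of $a$ and $a'$ lie in $M=\bigoplus_{\gamma\in\Gamma\cap L_c}V_\gamma$. So $\{y\in M\mid y\xi_\mu\in M\}$, the product being taken in $\operatorname{gr}_\lambda\overline A$, is a nonzero subspace stable under the Borel subgroup. It contains some eigenvector $\xi_\gamma$. Then $\gamma$ and $\gamma+\mu$ belong to $L_c$, and so does $\mu$.
\end{proof}

In two cases rule (ii) can be made explicit. The variety $X$ is \emph{horospherical} if $V_\gamma V_{\gamma'}=V_{\gamma+\gamma'}$ for all $\gamma,\gamma'$. Toric varieties are examples. In this case $A$ is graded by $\Lambda$, and $\mathcal V$ consists of all integral linear forms which are nonnegative on $\Gamma$.

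The second case is that of a \emph{reductive monoid}: $G\subset GL(V)$, and $X$ is the closure of $G$ in $\operatorname{End}(V)$, with the action of $G\times G$. Here $\Lambda$ is the character lattice of a maximal torus of $G$. The semigroup $\Gamma$ consists of the highest weights of the simple $G$-modules $V(\gamma)$ occurring in tensor powers of $V$. We have $V_{\gamma''}\subset V_\gamma V_{\gamma'}$ if and only if $V(\gamma'')\subset V(\gamma)\otimes V(\gamma')$. Finally, $\mathcal V$ consists of the antidominant integral linear forms which are nonnegative on the weights of $V$ \cite[Section 27]{Tim}.

\begin{cor}\label{newton}
Let $X$ be horospherical and let $\Xi$ be a finite generating set of $\Gamma$, or let $X$ be a reductive monoid and let $\Xi$ be the set of all weights of $V$. Put $\sigma=\R_{\geq0}\Xi$, and $\Ncal_\sigma(I)=\Conv(I)+\sigma$ for $I\subset\Xi$. Then $\mu\in\overline\Gamma$ belongs to $\Gamma^s$ if and only if
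\[
\mu\in\sum_{\chi\in\Xi\setminus I}\Z\chi\qquad\text{for every $I\subset\Xi$ such that }\mu\notin\Ncal_\sigma(I).
\]
\end{cor}

\begin{proof}
For an integral linear form $\lambda\in\sigma^\vee$, let $M_c(\lambda)$ be the group generated by the $\chi\in\Xi$ with $\lambda(\chi)\leq c$. We have $\mu\notin\Ncal_\sigma(I)$ if and only if some such $\lambda$ satisfies $\lambda(\mu)<\lambda(\chi)$ for all $\chi\in I$. So the condition of the statement means that
\begin{equation}\label{allforms}
\mu\in M_{\lambda(\mu)}(\lambda)\qquad\text{for every integral }\lambda\in\sigma^\vee.
\end{equation}
In the horospherical case, rule (ii) imposes nothing. So $L_c=M_c$, and Theorem \ref{spherical} applies.

Let $X$ be a reductive monoid and let $\lambda\in\mathcal V$. Let $(P_c)$ be either of the sequences $(L_c)$ and $(M_c)$. If $\beta$ is a simple root whose coroot is nonzero on $P_c$, then $\beta\in P_{c-\lambda(\beta)}$. For $(M_c)$, this holds because one of $\chi\pm\beta$ lies in $\Xi$ whenever $\chi\in\Xi$ and $\langle\chi,\beta^\vee\rangle\neq0$. For $(L_c)$, minimality shows that $L_c$ is generated by $L_c\cap\Gamma$, and we apply (ii) to the inclusion $V(2\gamma-\beta)\subset V(\gamma)^{\otimes2}$, valid when $\langle\gamma,\beta^\vee\rangle>0$. We deduce that
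\begin{equation}\label{weights}
\text{if $\gamma\in P_c$ is dominant, then every weight $\chi$ of $V(\gamma)$ lies in }P_{c+\lambda(\chi-\gamma)}.
\end{equation}
Indeed, if $\chi\neq\gamma$, choose a simple root $\beta$ such that $\chi+\beta$ is a weight. The top of the $\beta$-string through $\chi$ pairs positively with $\beta^\vee$, and \eqref{weights} follows by descending induction on $\chi$.

Applying \eqref{weights} to $(L_c)$ and the components of $V$ gives $M_c\subset L_c$. The sequence $(M_c)$ satisfies (i) because $\Gamma\subset\N\Xi$. It satisfies (ii) by \eqref{weights}, because $\gamma''-\gamma'$ is a weight of $V(\gamma)$. Hence $L_c=M_c$, and $\mu\in\Gamma^s$ if and only if \eqref{allforms} holds for antidominant $\lambda$. In that case, \eqref{weights} shows that it holds for these $\lambda$ with $\mu$ replaced by any conjugate under the Weyl group. As $\Xi$ is stable under this group, \eqref{allforms} then holds for all $\lambda$.
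\end{proof}

\begin{rmk}
For a toric variety with smooth normalization, Corollary \ref{newton} is \cite[Theorem 3.7]{BCG}. For other toric varieties, the lattice condition in that statement is written for lifts of the exponents to $\N^m$, whereas ours bears on the exponents themselves.
\end{rmk}

\begin{ex}
The toric criterion cannot be applied directly to the semigroup of a spherical variety. Take $G=GL_2$ and $V=S^2\C^2\oplus S^3\C^2$. The weight $(1,1)$ of the determinant belongs to $\overline\Gamma$ and to $\Xi$, so it belongs to $\Gamma^s$ by Corollary \ref{newton}. On the other hand, $(2,0)$ is the only nonzero element of $\Gamma$ of total degree at most $2$. So $(1,1)$ does not belong to the Lipschitz saturation of the toric variety defined by $\Gamma$.
\end{ex}

\end{document}
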